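\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{coro}[tm]{Corollary}
\newtheorem{lem}[tm]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\p{\partial}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}

\title{Invasion criteria for persistence and spreading in reaction-diffusion systems with many species on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the system
$$
\p_t u_i=d_i\Delta u_i+u_if_i(u),\qquad x\in\R^N,\ t>0,\ i=1,\dots,n,
$$
where the number of species, the dimension and the diffusion rates are arbitrary, and no comparison principle is assumed. We first attach invasion rates to the statistically stationary states of each subcommunity. Suppose that the subcommunities can be ordered so that each is invaded by members of every later one. We prove that every bounded solution in which all species are present then stays above a positive constant on a linearly expanding ball. This carries the average Lyapunov function criterion to $\R^N$ and gives a spatial version of the invasion graph theorem of Hofbauer and Schreiber. Next, we treat Lotka-Volterra interactions. For a Volterra-Lyapunov stable system we prove convergence to the coexistence state behind the front. We also show that robust permanence of the kinetics always survives diffusion when $n\le3$, and can be destroyed by equal diffusion rates when $n=4$. Finally, we deduce a coexistence theorem for particle systems with fast stirring and any number of types.
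\end{abstract}

\section{Introduction and statements of the main results}

We study the long time behavior of nonnegative solutions of
\begin{equation}\label{main}
\p_t u_i=d_i\Delta u_i+u_if_i(u),\qquad x\in\R^N,\ t>0,\ i\in I:=\{1,\dots,n\}.
\end{equation}
Here $u_i$ is the density of species $i$, $d_i>0$ is its diffusion rate, and the smooth function $f_i:\R^n\to\R$ is its per capita growth rate. The species may compete, cooperate or prey on each other.

A basic principle of ecology says that species coexist if they can invade when rare. For the kinetic system
\begin{equation}\label{ode}
\dot u_i=u_if_i(u),\qquad i\in I,
\end{equation}
this principle is a theorem for every $n$. A dissipative system is permanent if a fixed weighted sum of the growth rates has positive mean under every invariant measure on the boundary of the orthant (see \cite{Ho,Ja,Sc,GaHo}). Hofbauer and Schreiber \cite{HoSc} showed that the signs of the invasion rates are enough when an associated graph of subcommunities is acyclic. They expect their proof to extend to other models, including reaction-diffusion equations, in which permanence is determined by a Morse decomposition. On bounded domains there is a well developed theory of permanence (see \cite{HuMo,CaCo}), and a stochastic theory based on invasion rates has recently been given in \cite{FoSt}.

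Much less is known on the whole space. The semiflow is not compact in the uniform topology. In the locally uniform topology, a solution with localized data has translates arbitrarily close to extinction at every time. The arguments used on bounded domains therefore do not apply directly. For $n=1$, the hair-trigger effect and the spreading speed go back to Aronson and Weinberger \cite{ArWe}. Durrett \cite{Du02}, working on a program proposed in \cite{DuLe}, obtained lower bounds for systems with \emph{equal} diffusion rates which possess a \emph{convex} repelling function. He constructed such functions for many models with two or three species. For unequal diffusion rates, Ducrot, Giletti and Matano \cite{DGM} treated one prey and one predator. Particular systems of three species were studied in \cite{DGGS,LLL}. Guo and Shimojo \cite{GuSh} proved a Liouville theorem for systems with a Lyapunov function, but it applies only to solutions already known to be bounded away from zero.

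To our knowledge, it has remained open whether invasion rates give a criterion for persistence in \eqref{main} when the number of species and the diffusion rates are arbitrary. The purpose of this paper is to prove such a criterion, and to decide with it when permanence of Lotka-Volterra kinetics implies persistence in space.

\subsection{Notation and main results}

Fix $M\ge1$ and a compact set $Q\subset[0,M]^n$. A \emph{$Q$-solution} is a classical solution of \eqref{main} on $\R^N\times(0,\infty)$ with values in $Q$. Put
$$
\delta(u)=\min_{i\in I}u_i(0,1).
$$
By the strong maximum principle, $\delta(u)>0$ whenever no component of the initial function vanishes identically, and in that case all $u_i$ are positive.

Let $\cA$ be the set of solutions defined on $\R^{N+1}=\R^N\times\R$ with values in $Q$. It is compact for locally uniform convergence. The translations $\tau_zU=U(\cdot+z)$, $z\in\R^{N+1}$, act on it. Each component of $U\in\cA$ is either positive or identically zero, and we put $S(U)=\{i\,|\,U_i>0\}$. For $S\subset I$, let $\cM_S$ be the set of probability measures on $\cA$ which are invariant under all $\tau_z$ and satisfy $S(U)=S$ almost surely. These are the \emph{stationary states} of the community $S$. Equilibria, wave trains and periodic patterns all give examples. We write
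$$
\langle g\rangle_\mu=\int g(U(0))\,d\mu(U).
$$

Let $\mu\in\cM_S$ and $i\notin S$. While species $i$ is rare, it is governed by
\begin{equation}\label{linear}
\p_t\phi=d_i\Delta\phi+f_i(U)\phi .
\end{equation}
Let $Y=\{\psi\in C(\R^{N+1})\,|\,\psi(0)=0\}$, with the locally uniform topology and the action $\tau_z\psi=\psi(\cdot+z)-\psi(z)$. An \emph{$i$-lift} of $\mu$ is a translation invariant probability measure $\nu$ on $\cA\times Y$, with first marginal $\mu$, such that $\phi=e^\psi$ solves \eqref{linear} on $\R^{N+1}$ almost surely. The \emph{invasion rate at speed $c\ge0$} is
\begin{equation}\label{rate}
\lambda_i^c(\mu)=\inf\Big\{\int\psi(\xi,1)\,d\nu\ \Big|\ |\xi|\le c,\ \nu\text{ is an $i$-lift of }\mu\Big\}\in(-\infty,\infty].
\end{equation}
For $i\in S$ we put $\lambda_i^c(\mu)=0$. We agree that $0\cdot\infty=0$. Lemma \ref{lem-rate} shows that
\begin{equation}\label{rate-bound}
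\lambda_i^c(\mu)\ge\langle f_i\rangle_\mu-\frac{c^2}{4d_i}\qquad\forall\,i\notin S,
\end{equation}
with equality when $\mu=\delta_e$ is the point mass at a constant equilibrium $e$.

Let $\cC$ consist of $\emptyset$, $I$, and all $S$ with $\cM_S\ne\emptyset$. Our hypothesis is the following.

\medskip
\noindent{\bf (H$_c$)} \emph{There is a partition $\cC=\cC_1\cup\dots\cup\cC_q$, with $\emptyset\in\cC_1$ and $\cC_q=\{I\}$, having this property. For each $k<q$ and each $S\in\cC_{>k}:=\cC_{k+1}\cup\dots\cup\cC_q$, there is $p=p(k,S)\in[0,\infty)^n$, with $p_i=0$ for $i\notin S$, such that}
$$
\sum_{i\in I}p_i\lambda_i^c(\mu)>0\qquad\forall\,\mu\in\cM_T,\ T\in\cC_k .
$$

The first theorem is the general criterion.

\begin{tm}\label{thm1}
Let $c\ge0$ and assume {\rm(H$_c$)}. There are $c'>c$, $m>0$ and $C>0$ such that every $Q$-solution with $\delta(u)>0$ satisfies
$$
u_i(x,t)\ge m\qquad\forall\,i\in I,\quad |x|\le c't,\quad t\ge C\Big(1+\log\frac M{\delta(u)}\Big).
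$$
If moreover $\inf_xu_i(x,1)>0$ for every $i$, then $u_i(x,t)\ge m$ for all $i$, all $x\in\R^N$ and all large $t$.
\end{tm}

Two special cases are worth stating. We say that species $i$ \emph{$c$-invades} $T$ if $\lambda_i^c(\mu)>0$ for all $\mu\in\cM_T$. The \emph{spatial invasion graph at speed $c$} has as vertices the sets $S\subsetneq I$ with $\cM_S\ne\emptyset$. It has an edge $S\to T$ when $S\neq T$ and no species of $S$ $c$-invades $T$.

\begin{coro}\label{cor1}
Each of the following conditions implies {\rm(H$_c$)}.
\begin{itemize}
\item[(1)] There is $p\in[0,\infty)^n$ with $\sum_ip_i\lambda_i^c(\mu)>0$ for all $\mu\in\cM_T$ and all $T\subsetneq I$.
\item[(2)] The spatial invasion graph at speed $c$ is acyclic, and each vertex is $c$-invaded by some species.
\end{itemize}
\end{coro}

The second theorem shows that the rates \eqref{rate} give the exact threshold when the last species does not act back on the others.

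\begin{tm}\label{thm2}
Let $n\ge2$, $I'=I\setminus\{n\}$ and $Q=Q'\times[0,M]$. Suppose that $f_1,\dots,f_{n-1}$ do not depend on $u_n$, that $f_n$ is nonincreasing in $u_n$, and that $f_n\le0$ on $Q'\times\{M\}$. Suppose also that the first $n-1$ equations satisfy {\rm(H$_c$)} on $Q'$.
\begin{itemize}
\item[(1)] If $\lambda_n^c(\mu)>0$ for every $\mu\in\cM_{I'}$, then \eqref{main} satisfies {\rm(H$_c$)}.
\item[(2)] If $\lambda_n^c(\mu)<0$ for some $\mu\in\cM_{I'}$, then there are a $Q$-solution with $\delta(u)>0$ and a vector $\xi$ with $|\xi|\le c$ such that $\liminf_{t\to\infty}u_n(\xi t,t)=0$.
\end{itemize}
\end{tm}

The next two theorems are about Lotka-Volterra interactions,
\begin{equation}\label{LV}
f(u)=r-Bu,\qquad B=(b_{ij}),\quad b_{ii}>0 .
\end{equation}
A \emph{boundary equilibrium} is a nonnegative equilibrium of \eqref{ode} with at least one zero component. The matrix $B$ is \emph{Volterra-Lyapunov stable} if there is $\Gamma={\rm diag}(\gamma_1,\dots,\gamma_n)$, $\gamma_i>0$, such that $v\cdot\Gamma Bv>0$ for all $v\neq0$.

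\begin{tm}\label{thm3}
Suppose that $B$ is Volterra-Lyapunov stable and that $u^*=B^{-1}r$ has positive components. Let
$$
c_*=2\min_e\left(\frac{(u^*-e)\cdot\Gamma B(u^*-e)}{\sum_{i:\,e_i=0}\gamma_iu_i^*/d_i}\right)^{1/2}>0,
$$
where $e$ runs over the finitely many boundary equilibria. Then every bounded nonnegative solution of \eqref{main} with $\delta(u)>0$ satisfies
$$
\lim_{t\to\infty}\ \sup_{|x|\le ct}|u(x,t)-u^*|=0\qquad\forall\,0\le c<c_* .
$$
\end{tm}

We call \eqref{ode} \emph{permanent} if there are $0<a<A$ such that, for all $i$, every nonnegative solution has $\limsup_{t\to\infty}u_i\le A$ and every positive solution has $\liminf_{t\to\infty}u_i\ge a$. A Lotka-Volterra system is \emph{robustly permanent} if it is permanent for all coefficients near $(r,B)$.

\begin{tm}\label{thm4}
Let $f$ be given by \eqref{LV}.
\begin{itemize}
\item[(1)] If $n\le3$ and \eqref{ode} is robustly permanent, then {\rm(H$_0$)} holds for every $N$, every $Q$ and all diffusion rates.
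\item[(2)] For $n=4$ there is a robustly permanent system \eqref{ode} with the following property. For $d_1=\dots=d_4=1$ and every $N$, \eqref{main} has a bounded solution with $\inf_xu_i(x,0)>0$ for all $i$ and $\|u_4(\cdot,t)\|_\infty\to0$ as $t\to\infty$.
\end{itemize}
\end{tm}

The last result concerns stochastic spatial models. Consider a translation invariant, finite range particle system on $\epsilon\Z^N$ with states $0,1,\dots,n$. Assume that a site can acquire a type $i\ge1$ only if that type occurs in its neighborhood. Add stirring, which exchanges the states of adjacent sites at rate $\epsilon^{-2}$. As $\epsilon\to0$ the densities solve \eqref{main}, with $d_i=1$ and with the mean field rates $u_if_i(u)$ (see \cite{DuNe}).

\begin{coro}\label{cor2}
Suppose that the limit system satisfies {\rm(H$_0$)} on $Q=\{u\ge0\,|\,\sum_iu_i\le1\}$. Then for all small $\epsilon$ the particle system has a translation invariant stationary distribution in which all the types $1,\dots,n$ coexist.
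\end{coro}

\subsection{Remarks on the main results}

\begin{itemize}
\item[1.] Corollary \ref{cor1}(1) is the counterpart on $\R^N$ of the criterion in \cite{Ho,Sc,GaHo}. Corollary \ref{cor1}(2) is the counterpart of \cite[Theorem 1]{HoSc}. An edge $S\to T$ in \cite{HoSc} also requires that the species of $T\setminus S$ invade $S$. We drop this requirement, so our graph has more edges. The reason is that in space a community can be displaced by one that cannot invade it at low density, as happens across a bistable front. On the other hand, we do not assume that the signs of the rates depend only on the community.

\item[2.] In contrast with \cite{Du02}, neither equal diffusion rates nor a convex function is needed. For one prey and one predator, Corollary \ref{cor1}(2) gives the smaller of the two linear speeds, in agreement with \cite{DGM}.

The same corollary applies to a Lotka-Volterra food chain of any length, where $r_1>0>r_i$ for $i\ge2$ and $B$ is tridiagonal with $b_{i+1,i}<0<b_{i,i+1}$. By Lemmas \ref{lem-convex} and \ref{lem-VL}, the stationary states of the proper subcommunities are the equilibria $e^{(k)}$ with support $\{1,\dots,k\}$, $0\le k<n$. If these exist and $f_{k+1}(e^{(k)})>0$ for each $k$, then (H$_c$) holds for all $c<2\min_k\big(d_{k+1}f_{k+1}(e^{(k)})\big)^{1/2}$.

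\item[3.] The stationary states need not be known. For \eqref{LV} and $\mu\in\cM_S$, the mean density $\bar u$ is supported on $S$ and satisfies $f_i(\bar u)\le0$ for $i\in S$, by \eqref{moments}. Also $\lambda_i^c(\mu)\ge f_i(\bar u)-c^2/(4d_i)$ for $i\notin S$. Hence (H$_c$) can be verified through linear inequalities on polytopes. Theorem \ref{thm4}(2) shows that it is not enough to check the equilibria.

\item[4.] Our results have three limitations. Boundedness is assumed; it follows from scalar comparison for competitive systems and for the food chains above. The speed is a lower bound, and particular solutions can be faster (see \cite{DGGS}). Finally, outside the setting of Theorem \ref{thm2} we do not claim that (H$_c$) is necessary.

\item[5.] The proof of Theorem \ref{thm1} is an induction on $k$. We show that at each point of an expanding ball, some community of class at least $k$ is present at a definite density. Suppose that all communities of higher class are depleted along a ray for a long time. Averaged over a wide tube around that ray, the solution is then close to a mixture of stationary states of class $k$. The depleted communities therefore recover. Averaging in space is what makes the diffusion rates irrelevant.

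The passage to invariant measures is the classical one of \cite{Sc,GaHo}, and rates defined through lifts appear for bounded domains in \cite{FoSt}. The device of bounding each excursion to low density is used for a prey and its predator in \cite{DGM}, and for a single chemotactic species in \cite{ShXu}.
\end{itemize}

Section 2 collects four lemmas. In Section 3 we prove Theorems \ref{thm1} and \ref{thm2} and the two corollaries. Section 4 contains the proofs of Theorems \ref{thm3} and \ref{thm4}.

\section{Preliminaries}

Throughout the paper, $C$ denotes a constant that may change from line to line and does not depend on the solution. Let $K=\max_i\max_Q|f_i|$.

\begin{lem}\label{lem-harnack}
There is $C_0$ with the following property. If $\phi>0$ solves $\p_t\phi=d_i\Delta\phi+V\phi$ on $\R^N\times(s-1,\infty)$ and $|V|\le K$, then
\begin{equation}\label{harnack}
\log\phi(y,s)\le\log\phi(x,t)+C_0\Big(1+t-s+\frac{|x-y|^2}{t-s}\Big)\qquad\forall\,x,y\in\R^N,\ t>s .
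\end{equation}
\end{lem}

\begin{proof}
For $t-s\le1$ this is the global Harnack inequality of Aronson and Serrin \cite{ArSe}. For $t-s>1$, cut the segment from $(y,s)$ to $(x,t)$ into $\lceil t-s\rceil$ equal pieces and add the inequalities.
\end{proof}

In particular, under any lift, $\psi(x,t)$ has a deterministic lower bound for each $t>0$. So the integrals in \eqref{rate} are well defined.

\begin{lem}\label{lem-cob}
Let $\theta$ be a measure preserving map of a probability space, and let $g$ be a real measurable function. If $h=g\circ\theta-g$ is bounded below, then $h$ is integrable with mean zero.
\end{lem}

\begin{proof}
Let $g_R=\max\{-R,\min\{g,R\}\}$ and $h_R=g_R\circ\theta-g_R$. Then $h_R$ has mean zero, lies between $0$ and $h$, and tends to $h$ as $R\to\infty$. By Fatou's lemma $h$ is integrable, and dominated convergence gives the claim.
\end{proof}

\begin{lem}\label{lem-rate}
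Inequality \eqref{rate-bound} holds, with equality if $\mu=\delta_e$.
\end{lem}

\begin{proof}
Let $\nu$ be an $i$-lift and $|\xi|\le c$. We may assume that $\lambda:=\int\psi(\xi,1)\,d\nu$ is finite. Put $w(x,t)=\psi(x+\xi t,t)$ and $V(x,t)=f_i(U(x+\xi t,t))$. Then
$$
\p_tw=d_i\Delta w+d_i|\nabla w|^2+\xi\cdot\nabla w+V\ge d_i\Delta w+V-\frac{c^2}{4d_i}.
$$
By \eqref{harnack}, $w\ge-C(1+|x|^2)$ for $1\le t\le2$. Let $G$ be the heat kernel of $d_i\Delta$. Apply the maximum principle with initial value $\min\{w(\cdot,1),R\}$ and let $R\to\infty$. This gives
\begin{equation}\label{duhamel}
w(0,2)\ge\int G(y,1)w(y,1)\,dy+\int_1^2\!\!\int G(y,2-s)V(y,s)\,dy\,ds-\frac{c^2}{4d_i}.
\end{equation}
We have $\psi(z+z')=\psi(z)+(\tau_z\psi)(z')$. If $z$ and $z'$ have positive time components, all three terms are bounded below, so their means add. By invariance,
$$
\int w(0,2)\,d\nu=2\lambda,\qquad\int w(y,1)\,d\nu+\int w(-y,1)\,d\nu=2\lambda .
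$$
Since $G$ is even in $y$, integrating \eqref{duhamel} gives $2\lambda\ge\lambda+\langle f_i\rangle_\mu-c^2/(4d_i)$.

If $\mu=\delta_e$, take $|\xi|=c$ and $\psi=-\xi\cdot x/(2d_i)+\big(f_i(e)+c^2/(4d_i)\big)t$. The point mass at $(e,\psi)$ is a lift, and $\psi(\xi,1)=f_i(e)-c^2/(4d_i)$.
\end{proof}

\begin{lem}\label{lem-convex}
Let $\mu\in\cM_S$ and $i\in S$. Then $\langle h'(u_i)u_if_i\rangle_\mu\ge0$ for every convex $h\in C^2([0,M])$. In particular,
\begin{equation}\label{moments}
\langle u_if_i\rangle_\mu=0,\qquad\langle f_i\rangle_\mu\le0 .
\end{equation}
\end{lem}

\begin{proof}
We have $(\p_t-d_i\Delta)h(U_i)\le h'(U_i)U_if_i(U)$. The derivatives of $U$ are bounded on $\cA$, and $\int h(U_i(z))\,d\mu$ does not depend on $z$. So the left side has mean zero. For \eqref{moments}, take $h(s)=\pm s$, and then $h(s)=-\log(s+\eta)$ with $\eta\downarrow0$.
\end{proof}

\section{Persistence and spreading}

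In this section we prove the general criterion and its first consequences. Given a partition as in (H$_c$), define $\sigma_1\equiv1$ and
$$
\sigma_k(v)=\max_{S\in\cC_k\cup\dots\cup\cC_q}\ \min_{i\in S}v_i,\qquad v\in[0,\infty)^n,\quad 2\le k\le q .
$$
For $k\ge2$, $\sigma_k$ is continuous, nondecreasing in each variable and homogeneous of degree one. Note that $\sigma_q(v)=\min_iv_i$.

\subsection{Growth along a ray}

\begin{lem}\label{lem-growth}
Assume {\rm(H$_c$)}. Let $k<q$, $S\in\cC_{>k}$, $p=p(k,S)$ and $a>0$. The following holds for all large integers $j$. Let $u$ be a $Q$-solution with $\delta(u)>0$, let $|\xi|\le c+1/j$, and let $t_0\ge1$. Suppose that for all $t\in[t_0,t_0+j^2]$,
\begin{equation}\label{tube}
\sigma_k(u(x,t))\ge a\quad\text{whenever }|x-\xi t|\le j,\qquad\text{and}\qquad\sigma_{k+1}(u(\xi t,t))\le e^{-j^2}.
\end{equation}
Then
$$
\sum_ip_i\log\frac{u_i(\xi(t_0+j^2),t_0+j^2)}{u_i(\xi t_0,t_0)}\ge1 .
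$$
\end{lem}

\begin{proof}
Suppose that the statement fails along a sequence $j\to\infty$, with solutions $u^j$ and velocities $\xi_j$. We may assume $\xi_j\to\xi$, where $|\xi|\le c$. Translate $u^j$ so that the segment in \eqref{tube} starts at the origin of $\R^{N+1}$. Then $u^j$ is a positive solution for $t>-1$.

Put $\zeta_j=(\xi_j,1)$, $P=\{i\,|\,p_i>0\}$ and
$$
g_i^j=\log u_i^j(j^2\zeta_j)-\log u_i^j(0).
$$
By assumption $\sum_ip_ig_i^j<1$, and by \eqref{harnack} $g_i^j\ge-Cj^2$. Hence
\begin{equation}\label{g-bound}
g_i^j\le Cj^2\qquad\forall\,i\in P .
\end{equation}

Let $X=C(\R^{N+1};Q)\times Y^P$, a Polish space whose elements we write as $(U,(\psi_i)_{i\in P})$. Let
$$
Z_j=\{(y,0)+t\zeta_j\,|\,|y|\le j,\ 2j\le t\le j^2-2j\}.
$$
Let $\nu_j$ be the law on $X$ of
$$
\Big(u^j(\cdot+z),\ \big(\log u_i^j(\cdot+z)-\log u_i^j(z)\big)_{i\in P}\Big),
$$
where $z$ is uniformly distributed in $Z_j$. In this definition only, $u^j(x,t)$ is to be read as $u^j(x,0)$ for $t<0$. We reach a contradiction in four steps.

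\medskip
\noindent{\bf Step 1.} \emph{For $i\in P$ and $-j\le l_1<l_2\le j$,}
\begin{equation}\label{telescope}
\int\big(\psi_i(l_2\zeta_j)-\psi_i(l_1\zeta_j)\big)\,d\nu_j\le(l_2-l_1)\,\frac{g_i^j+Cj}{j^2-4j}.
\end{equation}

Let $A(t)$ be the average of $\log u_i^j((y,0)+t\zeta_j)$ over $|y|\le j$. By \eqref{harnack},
\begin{align*}
A(t)&\ge\log u_i^j(0)-Cj&&\text{for }j\le t\le3j,\\
A(t)&\le\log u_i^j(j^2\zeta_j)+Cj&&\text{for }j^2-3j\le t\le j^2-j .
\end{align*}
The left side of \eqref{telescope} equals
$$
\frac1{j^2-4j}\int_{l_1}^{l_2}\big(A(j^2-2j+s)-A(2j+s)\big)\,ds,
$$
and \eqref{telescope} follows.

\medskip
\noindent{\bf Step 2.} \emph{A subsequence of $\nu_j$ converges weakly to a translation invariant probability measure $\nu$. Under $\nu$, almost surely $U\in\cA$, $e^{\psi_i}$ solves \eqref{linear}, and $U_i=U_i(0)e^{\psi_i}$ for $i\in P$. Moreover,}
\begin{equation}\label{nonpositive}
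\int\sum_{i\in P}p_i\psi_i(\xi,1)\,d\nu\le0 .
\end{equation}

Fix an integer $l\ge3$ and let $K_l=\{|x|\le l,\ |t|\le l-1\}$. For $j\ge l$, \eqref{harnack} gives, $\nu_j$-almost surely,
$$
\psi_i(-l\zeta_j)-C_l\le\psi_i\le\psi_i(l\zeta_j)+C_l\qquad\text{on }K_l .
$$
Since $\psi_i(0)=0$, it follows that
$$
\sup_{K_l}|\psi_i|\le\psi_i(l\zeta_j)-\psi_i(-l\zeta_j)+2C_l .
$$
By \eqref{g-bound} and \eqref{telescope}, the right side has bounded mean as $j\to\infty$. Interior parabolic estimates bound the H\"older norms of $U$ and $\psi_i$ on $K_{l-1}$ in terms of $M$ and $\sup_{K_l}|\psi_i|$. Hence $(\nu_j)$ is tight.

Let $\nu$ be a limit point. It is invariant because, for each $z$, the symmetric difference of $Z_j$ and $Z_j+z$ has measure $o(|Z_j|)$. On a fixed bounded open set, the stated equations (in the sense of distributions) and identities define a closed subset of $X$. This subset has full $\nu_j$-measure for large $j$, so it has full $\nu$-measure. The solutions are classical by parabolic regularity.

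Finally, \eqref{telescope} with $(l_1,l_2)=(0,1)$ and $\sum_ip_ig_i^j<1$ give
$$
\limsup_{j\to\infty}\int\sum_{i\in P}p_i\psi_i(\zeta_j)\,d\nu_j\le0 .
$$
By \eqref{harnack}, $\psi_i(\zeta_j)\ge-C$ almost surely, and $\psi(\zeta)$ is jointly continuous in $(\psi,\zeta)$. So \eqref{nonpositive} follows from lower semicontinuity under weak convergence.

\medskip
\noindent{\bf Step 3.} \emph{Almost surely under $\nu$, $S(U)\in\cC_k$.}

The first condition in \eqref{tube} gives $\sigma_k(U(0))\ge a$ almost surely. For $z=(y,0)+t\zeta_j\in Z_j$, \eqref{harnack} gives $u_i^j(z)\le e^{Cj}u_i^j((t+j)\zeta_j)$ for every $i$. The second condition in \eqref{tube} then yields $\sigma_{k+1}(u^j(z))\le e^{Cj-j^2}$. Hence $\sigma_{k+1}(U(0))=0$ almost surely.

Let $T\subset I$ be such that $\alpha_T:=\nu(S(U)=T)>0$. The event $\{S(U)=T\}$ is translation invariant. So the conditional measure $\nu_T$ is invariant, and its first marginal $\mu_T$ belongs to $\cM_T$. Thus $T\in\cC$.

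Since $\sigma_{k+1}(U(0))=0$, we have $T\notin\cC_{>k}$. Suppose that $T\in\cC_{k'}$ with $k'<k$. Since $\sigma_k(U(0))>0$, the set $T$ contains some $S'\in\cC_k\cup\dots\cup\cC_q$. The vector $p(k',S')$ is supported in $T$, where all the rates $\lambda_i^c(\mu_T)$ vanish. This contradicts (H$_c$). Hence $T\in\cC_k$.

\medskip
\noindent{\bf Step 4.} \emph{Conclusion.}

Let $\alpha_T>0$. If $i\in P\setminus T$, the law of $(U,\psi_i)$ under $\nu_T$ is an $i$-lift of $\mu_T$. So $\int\psi_i(\xi,1)\,d\nu_T\ge\lambda_i^c(\mu_T)$. If $i\in P\cap T$, then
$$
\psi_i(\xi,1)=\log U_i(\xi,1)-\log U_i(0).
$$
This is bounded below, so its mean is $0=\lambda_i^c(\mu_T)$ by Lemma \ref{lem-cob}. Therefore, by Step 3 and (H$_c$),
$$
\int\sum_{i\in P}p_i\psi_i(\xi,1)\,d\nu\ge\sum_{T:\,\alpha_T>0}\alpha_T\sum_ip_i\lambda_i^c(\mu_T)>0 .
$$
This contradicts \eqref{nonpositive}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

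\begin{proof}[Proof of Theorem \ref{thm1}]
Write $L=1+\log(M/\delta(u))\ge1$. We prove by induction on $k$ that there are $c_k>c$, $a_k>0$ and $R_k\ge2$, independent of $u$, such that
\begin{equation}\label{induction}
\sigma_k(u(x,t))\ge a_k\qquad\forall\,|x|\le c_kt,\ t\ge R_kL .
\end{equation}
This is trivial for $k=1$, and for $k=q$ it is the first assertion of the theorem.

Assume \eqref{induction} for some $k<q$. Choose one $j$ for which Lemma \ref{lem-growth} holds with $a=a_k$ and with every $S\in\cC_{>k}$. Fix $c_{k+1}$ with $c<c_{k+1}<\min\{c_k,c+1/j\}$, and put
$$
\varepsilon=e^{-j^2},\qquad t_1=R_kL+\frac j{c_k-c_{k+1}},\qquad p_*=\max_{S\in\cC_{>k}}\sum_ip_i(k,S).
$$
Let $|\xi|\le c_{k+1}$ and $y(t)=u(\xi t,t)$. By \eqref{induction}, the first condition in \eqref{tube} holds for all $t\ge t_1$. By \eqref{harnack},
\begin{equation}\label{slow}
y_i(t_1)\ge\delta(u)e^{-Ct_1},\qquad y_i(t)\ge e^{-C(1+t-s)}y_i(s)\quad\forall\,t\ge s\ge1 .
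\end{equation}

\medskip
\noindent{\bf Step 1.} \emph{Let $t\ge s\ge t_1$ and $S\in\cC_{>k}$. Suppose that $\min_{i\in S}y_i(s)\ge\theta>0$ and that $\sigma_{k+1}(y)\le\varepsilon$ on $[s,t]$. Then}
\begin{equation}\label{duration}
t-s\le j^2\Big(1+p_*\log\frac M\theta\Big).
\end{equation}

Let $p=p(k,S)$. By Lemma \ref{lem-growth}, $\sum_ip_i\log y_i$ increases by at least $1$ over each subinterval of $[s,t]$ of length $j^2$. Since $p$ is supported in $S$ and $y_i\le M$, its total increase after time $s$ is at most $p_*\log(M/\theta)$. This gives \eqref{duration}.

\medskip
\noindent{\bf Step 2.} \emph{There is $R_{k+1}\ge2$, independent of $u$ and $\xi$, such that $\sigma_{k+1}(y(t_2))>\varepsilon$ for some $t_2\in[t_1,R_{k+1}L]$.}

Apply Step 1 with $s=t_1$, $S=I$ and $\theta=\delta(u)e^{-Ct_1}$. Both $t_1$ and $\log(M/\theta)$ are at most $CL$, so the claim follows.

\medskip
\noindent{\bf Step 3.} \emph{There is $a_{k+1}>0$, independent of $u$ and $\xi$, such that $\sigma_{k+1}(y(t))\ge a_{k+1}$ for all $t\ge t_2$.}

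Suppose that $t>t_2$ and $\sigma_{k+1}(y(t))<\varepsilon$. Let $s\in(t_2,t)$ be the last time before $t$ at which $\sigma_{k+1}(y(s))=\varepsilon$. Then $\min_{i\in S}y_i(s)=\varepsilon$ for some $S\in\cC_{>k}$. By Step 1,
$$
t-s\le t_*:=j^2\big(1+p_*\log(M/\varepsilon)\big).
$$
By \eqref{slow}, $\sigma_{k+1}(y(t))\ge\varepsilon e^{-C(1+t_*)}=:a_{k+1}$.

\medskip
Every point with $|x|\le c_{k+1}t$ lies on one of these rays. So \eqref{induction} holds for $k+1$, and the induction is complete. For the last assertion of the theorem, apply the first one to $u(\cdot+x_0,\cdot)$ for every $x_0\in\R^N$.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor1} and \ref{cor2} and of Theorem \ref{thm2}}

\begin{proof}[Proof of Corollary \ref{cor1}]
For (1), take $q=2$ and $\cC_1=\cC\setminus\{I\}$.

For (2), order the vertices so that every edge points forward. If $\emptyset$ is a vertex, it has an edge to every other vertex and so comes first. If it is not, put it first. Put $I$ last, and let each class consist of one set. Let $T$ be a vertex and let $S$ come after $T$. Either $S=I$, or there is no edge $S\to T$. In both cases some $i\in S$ $c$-invades $T$, and we take for $p$ the $i$-th coordinate vector.
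\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We use the block construction of Durrett and Neuhauser (see \cite{DuNe}, \cite[Section 9]{Du95} and \cite{Du02}). It gives a translation invariant stationary distribution with coexistence for all small $\epsilon$, provided that there are constants $0<\underline A<\underline a<\overline a<\overline A$ and $\ell,t_0>0$ with the following property. Every solution of the limit system whose components lie in $(\underline A,\overline A)$ on $[-\ell,\ell]^N$ at time $0$ has its components in $(\underline a,\overline a)$ on $[-3\ell,3\ell]^N$ at time $t_0$.

Let $m\le1$ be as in Theorem \ref{thm1} with $c=0$. Take $\underline A=m/2$, $\underline a=3m/4$, $\overline a=2$, $\overline A=3$ and $\ell=1$. The upper bounds hold trivially. Since $\p_tu_i\ge\Delta u_i-Ku_i$, all the solutions in question satisfy $\delta(u)\ge\delta_0$ for one $\delta_0>0$. Theorem \ref{thm1} then provides $t_0$.
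\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) Let $\cC_1',\dots,\cC_q'$ be the partition for the first $n-1$ equations, so that $\cC_q'=\{I'\}$. Deleting the last component sends $\mu\in\cM_T$ to a stationary state $\mu'$ of $T\cap I'$. For $i\in I'$ it sends $i$-lifts to $i$-lifts, so $\lambda_i^c(\mu)\ge\lambda_i^c(\mu')$.

Put $T\in\cC\setminus\{I\}$ in $\cC_k$ if $T\cap I'\in\cC_k'$, and let $\cC_{q+1}=\{I\}$. For $k<q$ use the weights $p(k,S\cap I')$ of the subsystem. For $k=q$ use the $n$-th coordinate vector. Then (H$_c$) holds.

(2) There are an $n$-lift $\nu$ and $|\xi|\le c$ with $\int\psi(\xi,1)\,d\nu<0$. For integers $l\ge1$, $\psi(l\xi,l)$ is the $l$-th Birkhoff sum of the integrable function $\psi(\xi,1)$ under the map $\tau_{(\xi,1)}$. By the ergodic theorem, there is a pair $(U,\psi)$ such that $S(U)=I'$, $e^\psi$ solves \eqref{linear} with $i=n$, and $\psi(l\xi,l)\to-\infty$.

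Let $u_i=U_i$ for $i<n$. Let $u_n$ solve the last equation of \eqref{main} with a nonzero, continuous, compactly supported initial function satisfying $0\le u_n(\cdot,0)\le\min\{M,e^{\psi(\cdot,0)}\}$. Then $u$ is a $Q$-solution with $\delta(u)>0$. Since $f_n(u)\le f_n(U)$, the maximum principle gives $u_n\le e^\psi$. Hence $u_n(l\xi,l)\to0$.
\end{proof}

\section{Lotka-Volterra systems}

In this section $f$ is given by \eqref{LV}, and $B_S$ is the principal submatrix of $B$ indexed by $S$. We call $e\ge0$ \emph{saturated for $S$} if it is supported in $S$ and $f_i(e)\le0=e_if_i(e)$ for all $i\in S$.

\begin{lem}\label{lem-VL}
Let $S\neq\emptyset$, and suppose that $B_S$ is Volterra-Lyapunov stable, with weights $\gamma_i$. Then exactly one $e$ is saturated for $S$, and $\cM_S\subset\{\delta_e\}$. Moreover, there is $\kappa>0$ such that
\begin{equation}\label{goh}
\sum_{i\in S}\gamma_i(v_i-e_i)f_i(v)\le-\kappa|v-e|^2\qquad\text{for all $v\ge0$ supported in $S$}.
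\end{equation}
\end{lem}

\begin{proof}
After multiplying $f_i$ by $\gamma_i$, the conditions on $e$ form a linear complementarity problem with a positive definite matrix. Such a problem has a unique solution (see \cite[Section 3.1]{CPS}). The left side of \eqref{goh} equals
$$
-\sum_{i,l\in S}\gamma_i(v_i-e_i)b_{il}(v_l-e_l)+\sum_{i\in S}\gamma_iv_if_i(e),
$$
which proves \eqref{goh}. If $\mu\in\cM_S$, then by \eqref{moments} the mean of the left side of \eqref{goh} is $-\sum_{i\in S}\gamma_ie_i\langle f_i\rangle_\mu\ge0$. Hence $U(0)=e$ almost surely, and $\mu=\delta_e$ by invariance.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose $M$ so that $u$ takes values in $Q=[0,M]^n$, and let $0\le c<c_*$. Every $B_S$ is Volterra-Lyapunov stable. So there is at most one equilibrium with a given support. By Lemma \ref{lem-VL}, every stationary state of a proper subcommunity is $\delta_e$ for a boundary equilibrium $e$.

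Let $p_i=\gamma_iu_i^*$. Since $f(e)=B(u^*-e)$ and $f_i(e)=0$ when $e_i>0$, Lemma \ref{lem-rate} gives
$$
\sum_ip_i\lambda_i^c(\delta_e)=(u^*-e)\cdot\Gamma B(u^*-e)-\frac{c^2}4\sum_{i:\,e_i=0}\frac{\gamma_iu_i^*}{d_i}>0 .
$$
By Corollary \ref{cor1}(1) and Theorem \ref{thm1}, $u_i\ge m$ for $|x|\le c't$ and large $t$, where $c'>c$.

Let $t_l\to\infty$ and $|x_l|\le ct_l$. A subsequence of $u(\cdot+x_l,\cdot+t_l)$ converges to an entire solution $U$ with values in $[m,M]^n$. It remains to show that $U\equiv u^*$. This is a Liouville theorem of the type proved in \cite{DGGS,GuSh}, and we include the short argument. Let
$$
E_i=U_i-u_i^*-u_i^*\log(U_i/u_i^*).
$$
Then $0\le E_i\le C(U_i-u_i^*)^2$ and $(\p_t-d_i\Delta)E_i\le(U_i-u_i^*)f_i(U)$. The weight $\rho=\exp(-\eta\sqrt{1+|x|^2})$ satisfies $\Delta\rho\le\eta^2\rho$. By \eqref{goh} with $e=u^*$, the function $H(t)=\int\rho\sum_i\gamma_iE_i\,dx$ satisfies
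$$
H'\le\big(\eta^2\max_id_i-\kappa'\big)H,
$$
with $\kappa'>0$ independent of $\eta$. Take $\eta>0$ so small that the bracket is negative. Since $H$ is nonnegative and bounded on $\R$, it vanishes identically. Hence $U\equiv u^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}(1)}

If $r_i>0$, let $e^i$ be the equilibrium supported on $\{i\}$, and put $\alpha_{li}=f_l(e^i)=r_l-b_{li}r_i/b_{ii}$. We use two classical facts.
\begin{itemize}
\item A permanent Lotka-Volterra system has a positive equilibrium, and $\det B>0$ (see \cite[Section 13.5]{HoSi}).
\item Let $n=3$, all $r_i>0$, and $\alpha_{i+1,i}>0>\alpha_{i,i+1}$ for all $i$ modulo $3$. If $\prod_i\alpha_{i+1,i}<\prod_i|\alpha_{i,i+1}|$, then the heteroclinic cycle through $e^1,e^2,e^3$ attracts positive solutions (see \cite[Section 16.1]{HoSi}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm4}(1)]
We give the proof for $n=3$ and treat $n\le2$ at the end.

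\medskip
\noindent{\bf Step 1.} \emph{Robust permanence implies the following.}
\begin{itemize}
\item[(a)] \emph{No boundary equilibrium is saturated for $I$.}
\item[(b)] \emph{If $b_{il}<0$ and $b_{li}<0$, then $\det B_{\{i,l\}}>0$.}
\item[(c)] \emph{If $i\ne l$ and $r_i,r_l>0$, then $\alpha_{il}>0$ or $\alpha_{li}>0$.}
\item[(d)] \emph{If all $r_i>0$ and $\alpha_{i+1,i}>0\ge\alpha_{i,i+1}$ for all $i$, then $\prod_i\alpha_{i+1,i}>\prod_i|\alpha_{i,i+1}|$.}
\end{itemize}

Suppose that (a) fails at $e$. Lower slightly the $r_i$ with $e_i=0$. Then all eigenvalues at $e$ transversal to its face are negative. So the stable manifold of $e$ contains positive points, which contradicts permanence.

Suppose that (b) fails. After a small perturbation the determinant is negative, and there is $v>0$ with $B_{\{i,l\}}v<0$. On this face the system is cooperative. For small $\kappa>0$ and large $s(0)$, the function $s(t)v$ with $\dot s=\kappa s^2$ is an unbounded subsolution, which again contradicts permanence.

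Suppose that (c) fails. Increase $b_{il}$ and $b_{li}$ slightly, so that $\alpha_{il},\alpha_{li}<0$ and the system is still robustly permanent. Then $\det B_{\{i,l\}}<0$, and there is an equilibrium $e$ with support $\{i,l\}$. Let $k$ be the third index and $u^*$ the positive equilibrium. Cramer's rule applied to $B(u^*-e)=f(e)$ gives
$$
f_k(e)=u_k^*\,\frac{\det B}{\det B_{\{i,l\}}}<0,
$$
which contradicts (a).

If (d) fails, all $\alpha_{i,i+1}$ are negative, and a small perturbation makes the heteroclinic cycle attracting.

\medskip
\noindent{\bf Step 2.} \emph{If $\emptyset\ne S\subsetneq I$ and $\cM_S\ne\emptyset$, then $B_S$ is Volterra-Lyapunov stable.}

This is clear if $S$ has one element. A $2\times2$ matrix with positive diagonal and positive determinant is Volterra-Lyapunov stable. So suppose that $S=\{i,l\}$, $\det B_S\le0$ and $\mu\in\cM_S$.

By (b), $b_{il},b_{li}>0$. The first identity in \eqref{moments} then gives $r_i,r_l>0$. By (c) we may assume $\alpha_{il}>0$. For $v\ge0$ supported in $S$,
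\begin{equation}\label{dominance}
f_i(v)-\frac{b_{il}}{b_{ll}}f_l(v)=\alpha_{il}-\frac{\det B_S}{b_{ll}}\,v_i>0 .
\end{equation}
Take for $v_i$ the essential infimum of $U_i(0)$ under $\mu$, and for $v_l$ the essential supremum of $U_l(0)$.

Suppose that $f_i(v)>0$. For $a$ slightly larger than $v_i$, the event $\{U_i(0)<a\}$ has positive probability, and $f_i(U(0))>0$ on it. This contradicts Lemma \ref{lem-convex} with $h(s)=(a-s)_+^3$. Hence $f_i(v)\le0$.

In the same way, $h(s)=(s-a)_+^3$ with $a$ slightly smaller than $v_l$ shows that $f_l(v)\ge0$. These two inequalities contradict \eqref{dominance}.

\medskip
\noindent{\bf Step 3.} \emph{{\rm(H$_0$)} holds.}

By Step 2 and Lemma \ref{lem-VL}, each vertex $S$ of the spatial invasion graph at speed $0$ carries one stationary state $\delta_{e_S}$, and $\lambda_i^0(\delta_{e_S})=f_i(e_S)$. So $S\to T$ means that $f_i(e_T)\le0$ for all $i\in S$. By (a), every vertex is $0$-invaded by some species.

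No edge leaves a vertex $S$ with two elements. Indeed, suppose that $S\to T$. If $T\subset S$, then $e_T$ and $e_S$ are both saturated for $S$, which contradicts Lemma \ref{lem-VL}. Otherwise $S\cup T=I$, so $e_T$ is saturated for $I$, which contradicts (a). There is also no edge $\{i\}\to\emptyset$, because $r_i>0$ when $\{i\}$ is a vertex.

Thus any cycle consists of singletons, and by (c) it has length three. If there is no cycle, Corollary \ref{cor1}(2) applies.

If there is a cycle, relabel the species so that $\alpha_{i,i+1}\le0$ for all $i$. Then $\alpha_{i+1,i}>0$ by (c). No pair is a vertex, since $e^{i+1}$ is saturated for $\{i,i+1\}$. By (d), there are numbers $\rho_i>|\alpha_{i-1,i}|/\alpha_{i+1,i}$ with $\rho_1\rho_2\rho_3=1$. So we can choose $p_1,p_2,p_3>0$ with $p_{i+1}=\rho_ip_{i-1}$ for all $i$. Then
$$
p\cdot f(e^i)=p_{i+1}\alpha_{i+1,i}-p_{i-1}|\alpha_{i-1,i}|>0,\qquad p\cdot f(0)=p\cdot r>0,
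$$
and Corollary \ref{cor1}(1) applies.

\medskip
If $n\le2$, then (a) holds by the same proof, and every vertex has at most one element. By (a), every vertex is $0$-invaded and no edge joins two singletons. As before, no edge enters $\emptyset$. So Corollary \ref{cor1}(2) applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}(2)}

\begin{proof}[Proof of Theorem \ref{thm4}(2)]
Let
\begin{align*}
f_1&=5-u_1-4u_3,&f_2&=-3+4u_1-u_2,\\
f_3&=-3+4u_2-u_3,&f_4&=\varepsilon(f_1+\eta)-u_4,
\end{align*}
where $\varepsilon,\eta>0$ will be chosen below.

\medskip
\noindent{\bf Step 1.} \emph{For all $\varepsilon,\eta>0$, \eqref{ode} is robustly permanent.}

Let $\tilde B$ be obtained from $B$ by replacing its positive off-diagonal entries with zero. It is triangular with positive diagonal, so $\tilde Bv>0$ for some $v>0$. This inequality persists for nearby coefficients. Since $f(u)\le r-\tilde Bu$, the quantity $\max_iu_i/v_i$ satisfies a logistic differential inequality. Hence all nearby systems have a common ultimate bound.

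At a boundary equilibrium, $(u_1,u_2,u_3)$ and $(f_1,f_2,f_3)$ are given by one of the columns
$$
\begin{array}{c|cccc}
(u_1,u_2,u_3)&(0,0,0)&(5,0,0)&(5,17,0)&(1,1,1)\\\hline
(f_1,f_2,f_3)&(5,-3,-3)&(0,17,-3)&(0,0,65)&(0,0,0).
\end{array}
$$
In all cases $f_4\ge0$, and in the last case $u_4=0$ and $f_4=\varepsilon\eta$. So $p=(2,1,1,1)$ satisfies $p\cdot f(e)>0$ at every boundary equilibrium $e$. By compactness this remains true for nearby coefficients.

By Jansen's theorem \cite{Ja}, a Lotka-Volterra system with ultimately uniformly bounded solutions is permanent if it admits such a positive vector $p$.

\medskip
\noindent{\bf Step 2.} \emph{The first three equations of \eqref{main}, with $d_i=1$, have a positive nonconstant periodic traveling wave $W(x_1-st)$.}

The profile must solve
$$
W_i''+sW_i'+W_if_i(W)=0,\qquad i=1,2,3 .
$$
The Jacobian of the kinetics at $(1,1,1)$ has eigenvalues $\beta=-5$ and $\beta=1\pm2\sqrt3\,{\rm i}$. The six eigenvalues $\omega$ of the linearized profile equation solve $\omega^2+s\omega+\beta=0$.

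At $s=2\sqrt3$ they are $\pm{\rm i}$, $-s\pm{\rm i}$, and two nonzero real numbers. The simple pair $\pm{\rm i}$ crosses the imaginary axis transversally, because
$$
{\rm Re}\,\frac{d\omega}{ds}=-{\rm Re}\,\frac{\omega}{2\omega+s}=-\frac2{s^2+4}\neq0 .
$$
The Hopf bifurcation theorem gives a nonconstant periodic solution $W$ near $(1,1,1)$, for some $s$ near $2\sqrt3$.

\medskip
\noindent{\bf Step 3.} \emph{For suitable $\varepsilon$ and $\eta$, the fourth species dies out in this wave.}

The component $W_1$ is not constant. Otherwise the first equation would make $W_3$ constant, and the third would then make $W_2$ constant. Divide the first equation by $W_1$ and average over a period. This shows that the mean of $f_1(W)$ is minus the mean of $(W_1'/W_1)^2$, which is negative. Denote the mean of $f_1(W)$ by $-2\eta$.

There is then a periodic function $\chi$ with
$$
\chi''+s\chi'=-(f_1(W)+2\eta).
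$$
Choose $\varepsilon>0$ with $\varepsilon\max(\chi')^2\le\eta/2$, and let
$$
\bar u(x,t)=\exp\big(\varepsilon\chi(x_1-st)-\varepsilon\eta t/2\big).
$$
Then
$$
\p_t\bar u-\Delta\bar u=\Big(\varepsilon(f_1(W)+2\eta)-\frac{\varepsilon\eta}2-\varepsilon^2(\chi')^2\Big)\bar u\ge\varepsilon(f_1(W)+\eta)\bar u .
$$
Let $(u_1,u_2,u_3)=W(x_1-st)$, and let $u_4$ solve the fourth equation with $u_4(\cdot,0)=1$. By comparison, $0<u_4\le C\bar u$. So $u$ is bounded and $\|u_4(\cdot,t)\|_\infty\le Ce^{-\varepsilon\eta t/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ArSe} D. G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic equations, {\it Arch. Rational Mech. Anal.}, {\bf 25} (1967), 81--122.

\bibitem{ArWe} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, {\it Adv. Math.}, {\bf 30} (1978), 33--76.

\bibitem{CaCo} R. S. Cantrell and C. Cosner, {\it Spatial Ecology via Reaction-Diffusion Equations}, Wiley, Chichester, 2003.

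\bibitem{CPS} R. W. Cottle, J.-S. Pang and R. E. Stone, {\it The Linear Complementarity Problem}, Academic Press, Boston, 1992.

\bibitem{DGGS} A. Ducrot, T. Giletti, J.-S. Guo and M. Shimojo, Asymptotic spreading speeds for a predator-prey system with two predators and one prey, {\it Nonlinearity}, {\bf 34} (2021), 669--704.

\bibitem{DGM} A. Ducrot, T. Giletti and H. Matano, Spreading speeds for multidimensional reaction-diffusion systems of the prey-predator type, {\it Calc. Var. Partial Differential Equations}, {\bf 58} (2019), 137.

\bibitem{Du95} R. Durrett, Ten lectures on particle systems, in {\it Lectures on Probability Theory (Saint-Flour, 1993)}, Lecture Notes in Math. 1608, Springer, 1995, 97--201.

\bibitem{Du02} R. Durrett, Mutual invadability implies coexistence in spatial models, {\it Mem. Amer. Math. Soc.}, {\bf 156} (2002), no. 740.

\bibitem{DuLe} R. Durrett and S. Levin, The importance of being discrete (and spatial), {\it Theor. Popul. Biol.}, {\bf 46} (1994), 363--394.

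\bibitem{DuNe} R. Durrett and C. Neuhauser, Particle systems and reaction-diffusion equations, {\it Ann. Probab.}, {\bf 22} (1994), 289--333.

\bibitem{FoSt} J. F\"oldes and D. Stacy, Stochastic persistence in infinite dimensions, arXiv:2601.19145.

\bibitem{GaHo} B. M. Garay and J. Hofbauer, Robust permanence for ecological differential equations, minimax, and discretizations, {\it SIAM J. Math. Anal.}, {\bf 34} (2003), 1007--1039.

\bibitem{GuSh} J.-S. Guo and M. Shimojo, Stabilization to a positive equilibrium for some reaction-diffusion systems, {\it Nonlinear Anal. Real World Appl.}, {\bf 62} (2021), 103378.

\bibitem{Ho} J. Hofbauer, A general cooperation theorem for hypercycles, {\it Monatsh. Math.}, {\bf 91} (1981), 233--240.

\bibitem{HoSc} J. Hofbauer and S. J. Schreiber, Permanence via invasion graphs: incorporating community assembly into modern coexistence theory, {\it J. Math. Biol.}, {\bf 85} (2022), 54.

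\bibitem{HoSi} J. Hofbauer and K. Sigmund, {\it Evolutionary Games and Population Dynamics}, Cambridge University Press, Cambridge, 1998.

\bibitem{HuMo} V. Hutson and W. Moran, Repellers in reaction-diffusion systems, {\it Rocky Mountain J. Math.}, {\bf 17} (1987), 301--314.

\bibitem{Ja} W. Jansen, A permanence theorem for replicator and Lotka-Volterra systems, {\it J. Math. Biol.}, {\bf 25} (1987), 411--422.

\bibitem{LLL} K.-Y. Lam, Q. Liu and S. Liu, Stacked invasion waves in a competition-diffusion model with three species, arXiv:1910.04217.

\bibitem{Sc} S. J. Schreiber, Criteria for $C^r$ robust permanence, {\it J. Differential Equations}, {\bf 162} (2000), 400--426.

\bibitem{ShXu} W. Shen and S. Xue, Persistence and convergence in parabolic-parabolic chemotaxis system with logistic source on $\R^N$, arXiv preprint, 2021.

\end{thebibliography}
\end{document}
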